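\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\lmax}{\lambda_{\rm max}}

\begin{document}

\title{Large Deviations of the Maximum Eigenvalue for Dependent
Sub-Gaussian Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the right large deviation function of Wishart matrices
controls the maximum eigenvalue, at finite size, for all data in which
each sample is sub-Gaussian given the previous ones. Neither the samples
nor their coordinates need be independent, and the dimension and the
covariance proxy are arbitrary. A matching lower bound for Gaussian data
identifies the exact worst-case exponent. The result extends from the far
tail down to the Tracy-Widom scale, up to a logarithm of the sample size.
The upper bound is obtained by following, sample after sample, the rate
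predicted for the remaining data. It carries over to Wigner-type matrices
with dependent entries.
\end{abstract}

\maketitle

In principal components analysis (PCA), a direction is retained when its
eigenvalue is too large to be blamed on noise. The significance of this
decision is the probability that noise alone produces such an eigenvalue,
and it is usually computed for independent Gaussian samples. Actual noise
may be quite different. Coordinates can be linked nonlinearly, entries can
be missing, and the amplitude of a sample can depend on earlier
observations. Can these effects make a spurious component more likely than
the Gaussian model predicts? This Letter shows that on the exponential
scale they cannot, as long as each sample is sub-Gaussian given its past.

Consider $M$ samples $x_1,\dots,x_M$ with $N$ real ($\beta=1$) or complex
($\beta=2$) coordinates. Let $\lmax$ be the top eigenvalue of
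$W=\sum_k x_kx_k^\dagger$. For standard Gaussian samples, $W$ is a Wishart
matrix and $\lmax$ has Tracy-Widom (TW) fluctuations around
$(\sqrt M+\sqrt N)^2$ \cite{TW,Joh,Johnstone}. Majumdar and Vergassola
\cite{MV} computed the rate function $\Phi_+$ of deviations of order $N$
to the right, as the energy needed to pull one charge out of a Coulomb
gas. The rate for the Gaussian orthogonal ensemble was established in
\cite{BDG}, and a derivation by Gaussian comparison appears in
\cite{Sto}.

Guionnet and Husson \cite{GH} proved that $\Phi_+$ also holds for
independent entries of unit variance whose Laplace transform is at most
the Gaussian one. General covariances were treated by Maillard \cite{Mai}
and, rigorously, by Husson and McKenna \cite{HM}. These results are
asymptotic, with $M$ proportional to $N$, and they are built on
independent entries.

For independent samples with dependent coordinates, the position of the
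edge \cite{CT} and the TW limit \cite{CL} are known under moment or
concentration assumptions, but these results do not give exponentially
small probabilities. General sub-Gaussian inequalities \cite{KL,Zhi,vH}
hold at finite size but lose a constant factor. The closest finite-size
result known to us is that of Webb and Lynch-Davies \cite{WL}. For
independent isotropic samples of sub-Gaussian norm $K$, they bound the
extreme singular values by the sharp thresholds $\sqrt M\pm K\sqrt N$, up
to corrections and Gaussian fluctuations of order one. Their tail estimate
does not reach the TW scale or the exact rate. It does exploit isotropy
and cover the smallest singular value, which we do not attempt.

Our only assumption is the following. The samples are adapted to a
filtration $\{{\cal F}_k\}$, and for a fixed nonzero matrix $\Sigma\ge0$,
\begin{equation}
\E\big[e^{\beta\,{\rm Re}\,y^\dagger x_k}\,\big|\,{\cal F}_{k-1}\big]
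\le e^{\beta\,y^\dagger\Sigma y/2}\qquad\hbox{for all $y$ and $k$}.
\label{sg}
\end{equation}
The matrix $\Sigma$ need not be the covariance. Independent Gaussian
samples of covariance $\Sigma$ give equality, and we write $\Prob_G$ for
their law. Another example is $x_k=D_kz_k$, where $z_k$ is a new vector of
independent signs, or a new uniform point on the sphere of radius
$\sqrt N$, and $D_k$ is any function of the past with
$D_kD_k^\dagger\le\Sigma$.

Let $\sigma_1\ge\sigma_2\ge\dots$ be the eigenvalues of $\Sigma$, write
$[u]_+=\max(u,0)$, and define
\begin{equation}
I(t)=\frac12\int_0^{1/\sigma_1}
\Big[t-\frac M\gamma-f(\gamma)\Big]_+d\gamma,\qquad
f(\gamma)=\sum_i\frac{\sigma_i}{1-\gamma\sigma_i}.
\label{rate}
\end{equation}
This is the finite-size form of the rate of \cite{MV,Mai,HM}. Throughout,
$C$ and $c$ denote universal positive constants whose values may change
from line to line. We prove two inequalities, valid for all $M\ge2$,
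$N\ge1$, $t>0$ and $\Sigma$. First, under (\ref{sg}) and for every
$0<\varepsilon<1$,
\begin{equation}
\Prob(\lmax\ge t)\le
\exp\big[-(1-\varepsilon)\beta I(t)+C\varepsilon^{-2}\ln M
+C\varepsilon^{-6}\big].
\label{upper}
\end{equation}
Second, for Gaussian samples,
\begin{equation}
\Prob_G(\lmax\ge t)\ge\frac{c\,e^{-\beta I(t)}}{M^2\,[1+I(t)]^2}.
\label{lower}
\end{equation}
Using (\ref{upper}) with $\varepsilon/2$ and then (\ref{lower}) gives a
comparison in which $I$ no longer appears:
$\Prob(\lmax\ge t)\le C_\varepsilon M^{C/\varepsilon^2}\,
\Prob_G(\lmax\ge t)^{1-\varepsilon}$, where $C_\varepsilon$ depends only
on $\varepsilon$. Moreover, for any sequence of parameters,
\begin{equation}
\sup\,\Prob(\lmax\ge t)=e^{-(1+o(1))\beta I(t)}
\qquad\hbox{whenever}\quad I(t)/\ln M\to\infty,
\label{exact}
\end{equation}
where the supremum is over all laws obeying (\ref{sg}). No relation
between $M$ and $N$ is required, and $\Sigma$ may have outliers.

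\medskip
The derivation of (\ref{upper}) cannot rely on an unperturbed
Marcenko-Pastur sea, since (\ref{sg}) does not determine the bulk of the
spectrum. We instead add the samples one at a time. This follows the
barrier method of Batson, Spielman and Srivastava \cite{BSS}, adapted to
random samples in \cite{SV,CT}; a barrier method guided by free
probability is used in \cite{WLZ}. The new ingredient is to take as the
potential a regularized form of the large deviation rate itself.

Condition (\ref{sg}) confines the samples to the range of $\Sigma$, so we
may assume that $\Sigma$ is invertible. Replace $x_k$ by
$\Sigma^{-1/2}x_k$ and set $P_k=t\Sigma^{-1}-\sum_{l\le k}x_lx_l^\dagger$.
Then $\lmax\ge t$ exactly when $P_M$ fails to be positive definite. Put
$\theta=\beta/2$. As in \cite{HKZ}, average (\ref{sg}) over $y=B^{1/2}z$
with $z$ standard Gaussian. Conditionally on the past, each new sample $x$
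then satisfies
\begin{equation}
\E\,e^{\theta x^\dagger Bx}\le\det(1-B)^{-\theta}
\qquad\hbox{for all matrices }0\le B<1 .
\label{quad}
\end{equation}
No other property of the samples will be used.

We record three consequences. Let $Y=x^\dagger Bx-\Tr B$, where $B\ge0$
and $\Tr B^2\le\Delta^2$. Since $-\ln(1-u)\le u+u^2$ for $u\le1/2$,
Eq.~(\ref{quad}) gives $\E e^{sY}\le e^{2s^2\Delta^2}$ for
$0\le s\le1/(4\Delta)$. Hence, for all $m\ge0$,
\begin{equation}
\Prob(Y>m)\le2e^{-m/(4\Delta)},\qquad \E[Y]_+^4\le C\Delta^4,\qquad
\E[Y+m]_+^2\le m^2+80\Delta^2 .
\label{onesided}
\end{equation}
For the last bound, when $m\ge8\Delta$ we have
$\E[Y+m]_+^2\le m^2\E e^{2Y/m}\le m^2+16\Delta^2$. Smaller $m$ follow by
monotonicity.

Suppose that the current matrix is $P>0$ and that $j$ samples remain. For
$0<v<\lambda_{\rm min}(P)$ define
\[
G_v=(P-v)^{-1},\qquad r_v=1-\Tr G_v,\qquad h(v)=r_v-j/v .
\]
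For $P=P_0$ and $j=M$, the substitution $v=t\gamma$ gives
$\int[h]_+dv=2I(t)$. Fix $0<\alpha<1/5$ and define the potential
\begin{equation}
S_j(P)=\sup\Big\{(1-\alpha)\int_a^bh(v)\,dv
+\alpha\big[\kappa\,b\,r_b+j\ln(1-\kappa)\big]\Big\},
\label{pot}
\end{equation}
where the supremum is over $0<a\le b<\lambda_{\rm min}(P)$ and
$0\le\kappa<1$. Set $S_j(P)=0$ when $P$ is not positive definite. The
potential is finite and nonnegative, and
$S_M(P_0)\ge2(1-\alpha)I(t)$. The role of the term in $\kappa$ is to keep
the optimal $b$ away from the spectrum of $P$.

The key estimate concerns the loss $D=S_j(P)-S_{j-1}(P-xx^\dagger)$ caused
by one sample. With $\mu=(1-2\alpha)^2$, we claim that for every Hermitian
$P$, every $j\ge1$ and every $x$ obeying (\ref{quad}),
\begin{equation}
\E\,e^{\mu\theta D}\le e^{C/(\alpha^2j)}
+C\alpha^{-3}e^{-\alpha^{5/2}\sqrt j/32}.
\label{step}
\end{equation}
If $S_j(P)=0$ then $D\le0$, so we assume $S_j(P)>0$.

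We first locate the optimum in (\ref{pot}). For given $b$, the best
$\kappa$ is $h(b)/r_b$ if $h(b)>0$, and is zero otherwise. The function
$h$ is concave and tends to $-\infty$ at both ends of its domain. Since
$S_j(P)>0$, it is positive on a nonempty interval $(v_-,v_+)$. We may
therefore take $a=v_-$ and $b\in[v_-,v_+]$. The resulting function of $b$
vanishes at $v_-$ and has derivative
\[
h(b)\,\big[1-\alpha b\,\Tr G_b^2/r_b\big]\le h(b).
\]
At a maximum the square bracket is nonnegative, since otherwise a slightly
smaller $b$ would do better. From now on $(a,b,\kappa)$ is this optimum.
It satisfies
\begin{equation}
a\,r_a=j=(1-\kappa)\,b\,r_b,\qquad \alpha b\,\Tr G_b^2\le r_b,\qquad
S_j(P)\le\int_a^br_v\,dv .
\label{opt}
\end{equation}
Note that $r_v$ is positive and decreasing on $[a,b]$.

Let $q_v=x^\dagger G_vx$, with derivative $q_v'=x^\dagger G_v^2x$. If
$v\in[a,b]$ and $q_v<1$, then $P-xx^\dagger>v$. By the Sherman-Morrison
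formula, the new sample lowers $r_u$ by $q_u'/(1-q_u)$ for each $u\le v$.
Using the trial point $(a,v,\kappa)$ in $S_{j-1}(P-xx^\dagger)$, we get
\begin{eqnarray}
D&\le&(1-\alpha)\Big[\int_v^bh-\ln\frac va+\ln\frac{1-q_a}{1-q_v}\Big]
\nonumber\\
&&+\,\alpha\kappa\Big[b\,r_b-v\,r_v+\frac{v\,q_v'}{1-q_v}\Big]
+\alpha\ln(1-\kappa).
\label{loss}
\end{eqnarray}
We use this inequality twice: with $v<b$ for large jumps, and with $v=b$
for ordinary samples.

Large jumps obey the following bound, for every $L\ge0$:
\begin{equation}
\Prob\big(D>L+\ln(1+L)+2\big)\le(L+2)\,e^{-\theta L}.
\label{jump}
\end{equation}
This is trivial for $L=0$. For $L\ge\int_a^br$ the event is empty by
(\ref{opt}). Otherwise choose $v\in(a,b)$ with $\int_v^br=L$, and put
\[
s=b-v,\qquad w=\alpha\kappa v(r_v-r_b),\qquad \Lambda=(1+L)\,b/a .
\]
By (\ref{opt}), $w\le\alpha bs\,\Tr G_b^2\le s\,r_b\le L$. We insert three
facts in (\ref{loss}). First, $\int_v^bh\le L-\ln(b/v)$. Second,
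$\alpha\kappa(br_b-vr_v)\le\alpha L-w$. Third,
$\ln(1+u)\le\ln\Lambda+u/\Lambda$ for $u=(q_v-q_a)/(1-q_v)\ge0$. When
$q_v<1$ this gives
\[
D\le L+\ln(1+L)-w+\frac{x^\dagger Tx}{1-q_v},\qquad
T=\frac{G_v-G_a}{\Lambda}+\alpha\kappa v\,G_v^2\ge0 .
\]
The event in (\ref{jump}) therefore implies $x^\dagger Bx\ge s$, where
$B=s[G_v+T/(w+2)]$.

All these matrices commute, and $1-sG_v=G_vG_b^{-1}$. Hence
\[
1-B=G_vG_b^{-1}(1-R),\qquad R=\frac{s\,G_bG_v^{-1}T}{w+2}\ge0 .
\]
The resolvent identity gives $(b-a)\Tr G_aG_b=r_a-r_b$ and
$s\,\Tr G_vG_b=r_v-r_b$. Together with $ar_a\le br_b$, this yields
\[
(w+2)\,\Tr R=\frac{s(v-a)}\Lambda\,\Tr G_aG_b+w
\le\frac{s\,r_b}{1+L}+w\le1+w .
\]
Thus $B<1$ and $\det(1-R)\ge1-\Tr R\ge1/(L+2)$. Also
$\det(G_vG_b^{-1})=\exp(-\int_v^b\Tr G_u\,du)=e^{L-s}$. Markov's
inequality and (\ref{quad}) now give (\ref{jump}). Integrating that tail,
we obtain for $0\le\nu\le1-\alpha$
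\begin{equation}
\E\,e^{\nu\theta D}\le e^2+2e^2\int_0^\infty(1+L)(2+L)e^{-\alpha L/2}dL
\le C\alpha^{-3}.
\label{crude}
\end{equation}

We turn to ordinary samples. Set $\Delta=(\alpha j)^{-1/2}$,
$\omega=r_b/r_a\in(0,1]$ and
\[
\eta=\frac{q_a-\Tr G_a}{r_b},\qquad
\zeta=\frac{q_b-q_a-\Tr(G_b-G_a)}{r_b},\qquad
\xi=\frac{\alpha b\,q_b'}{r_b}.
\]
By (\ref{opt}), $\Tr G_b^2/r_b^2\le\Delta^2$. Since $0\le G_a\le G_b$, the
bounds (\ref{onesided}) apply to $\eta$, $\zeta$ and $\eta+\zeta$. Also by
(\ref{opt}), $\xi=x^\dagger Qx$ with $Q\ge0$ and $\Tr Q\le1$.

Let ${\cal G}$ be the event that $\eta\le\alpha/8$ and $\zeta\le\alpha/8$.
We have
\[
1-q_a=r_a(1-\omega\eta),\qquad 1-q_b=r_b(1-\eta-\zeta),\qquad
a/b=\omega(1-\kappa).
\]
On ${\cal G}$, Eq.~(\ref{loss}) with $v=b$ therefore becomes
\[
D\le(1-\alpha)\phi+\ln(1-\kappa)+\frac{\kappa\,\xi}{1-\eta-\zeta},
\qquad \phi=\ln\frac{1-\omega\eta}{1-\eta-\zeta}.
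\]
Write $u=[\eta+\zeta]_+$, which is at most $\alpha/4$ on ${\cal G}$. There
$\kappa/(1-\eta-\zeta)\le\kappa(1+2u)\le\kappa(1+\alpha\kappa)+u^2/\alpha$.
Consequently
\begin{equation}
{\bf 1}_{\cal G}\,e^{\mu\theta D}\le
Z_1^{1-2\alpha}\,Z_2^{\alpha(1-\alpha)\mu\theta}\,Z_3^{\alpha\mu\theta},
\label{holder}
\end{equation}
where
\[
Z_1=e^{\theta(1-2\alpha)[\kappa(1+\alpha\kappa)\xi+\ln(1-\kappa)]},\qquad
Z_2={\bf 1}_{\cal G}\,e^{\phi/\alpha},\qquad
Z_3={\bf 1}_{\cal G}\,e^{\xi u^2/\alpha^2}.
\]

The binomial series gives
$(1-\kappa)^{1-2\alpha}\le1-(1-2\alpha)\kappa(1+\alpha\kappa)$. Since
$\det(1-sQ)\ge1-s$ for $0\le s<1$, Eq.~(\ref{quad}) shows that
$\E Z_1\le1$. Next, $Z_3\le1+\alpha^{-2}u^2\xi e^{\xi/16}$, and
$\E e^{\xi/4}\le C$ by (\ref{quad}). The Cauchy-Schwarz inequality and
(\ref{onesided}) give $\E Z_3\le1+C\Delta^2/\alpha^2$.

The factor $Z_2$ needs more care, because $\eta$ and $\zeta$ are
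controlled only from above. The function $\phi$ increases with $\zeta$.
Its derivative in $\eta$ has the sign of $1-\omega+\omega\zeta$. This
quantity equals $(q_b-q_a)/r_a\ge0$, and it stays nonnegative when $\zeta$
is raised. Hence $\phi$ can only increase if we replace $\zeta$ and then
$\eta$ by
\[
\hat\zeta=\max(\zeta,-m_2),\qquad \hat\eta=\max(\eta,-m_1),\qquad
m_2=\alpha/8,\quad m_1=(1-\omega)\alpha/8 .
\]
On ${\cal G}$ both new variables have modulus at most $\alpha/8$, so
\[
\phi\le\hat\phi=(1-\omega)\hat\eta+\hat\zeta+2\hat\eta^2+2\hat\zeta^2,
\qquad |\hat\phi|\le\tfrac54\big(|\hat\eta|+|\hat\zeta|\big)\le\alpha .
\]
Using $e^s\le1+s+s^2$ for $|s|\le1$, we find on ${\cal G}$
\begin{eqnarray*}
Z_2&\le&1+\frac{(1-\omega)\hat\eta+\hat\zeta}{\alpha}
+\frac{4(\hat\eta^2+\hat\zeta^2)}{\alpha^2}\\
&=&1+\frac4{\alpha^2}
\Big([\eta+m_1]_+^2-m_1^2+[\zeta+m_2]_+^2-m_2^2\Big).
\end{eqnarray*}
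The last expression is always positive, so it also bounds $Z_2$ outside
${\cal G}$. By (\ref{onesided}), $\E Z_2\le1+C\Delta^2/\alpha^2$.

The three exponents in (\ref{holder}) add up to at most one. H\"older's
inequality gives
\[
\E\,{\bf 1}_{\cal G}\,e^{\mu\theta D}\le(1+C\Delta^2/\alpha^2)^{2\alpha}
\le e^{C/(\alpha^2j)} .
\]
The complement of ${\cal G}$ has probability at most
$4e^{-\alpha/(32\Delta)}$. Since $\mu/(1-\alpha)\le1-\alpha$, H\"older's
inequality and (\ref{crude}) bound its contribution by
$C\alpha^{-3}e^{-\alpha^2/(32\Delta)}$. This proves (\ref{step}).

It remains to iterate. If $\lmax\ge t$ then $S_0(P_M)=0$, so
$\Prob(\lmax\ge t)\le\E e^{-\mu\theta S_0(P_M)}$. Apply (\ref{step})
conditionally at each of the $M$ steps, and use
$\ln(A+u)\le\ln A+3u^{1/3}$ for $A\ge1$. We obtain
\[
\ln\Prob(\lmax\ge t)\le-\mu(1-\alpha)\beta I(t)
+\sum_{j=1}^M\Big[\frac C{\alpha^2j}
+\frac C\alpha\,e^{-\alpha^{5/2}\sqrt j/96}\Big].
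\]
The sum is at most $C\alpha^{-2}\ln M+C\alpha^{-6}$, and
$\mu(1-\alpha)\ge1-5\alpha$. Taking $\alpha=\varepsilon/5$ proves
(\ref{upper}).

\medskip
The lower bound (\ref{lower}) comes from the mean density of eigenvalues.
We may assume $\Sigma>0$ and $N\ge M$. Indeed, adjoining small positive
eigenvalues to $\Sigma$ only lowers $I$, and they can be sent to zero at
the end.

Put $n=M-1$, and let $I_n$ be (\ref{rate}) with $n$ in place of $M$. When
$I_n(\tau)>0$, the equation $\tau=n/\gamma+f(\gamma)$ has two roots
$\gamma_-<\gamma_+$ in $(0,1/\sigma_1)$, and $2I_n'=\gamma_+-\gamma_-$.
Set $\ell=\ln(\gamma_+/\gamma_-)$ and
$\ell_i=\ln[(1-\gamma_-\sigma_i)/(1-\gamma_+\sigma_i)]$. Then
\begin{equation}
2I_n(\tau)=(\gamma_+-\gamma_-)\tau-n\ell-\sum_i\ell_i
=n(\sinh\ell-\ell)+\sum_i(\sinh\ell_i-\ell_i).
\label{sinh}
\end{equation}
The second form follows by replacing $\tau$ with the average of its
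expressions at $\gamma_+$ and $\gamma_-$. It shows that $e^\ell$ and all
$e^{\ell_i}$ are at most $C(1+I_n)$.

The nonzero eigenvalues of $W$ are distributed as those of the $M\times M$
matrix $Z\Sigma Z^\dagger$, where $Z$ is standard Gaussian. This matrix
has a density invariant under conjugation. By Weyl's integration formula,
its mean eigenvalue density $\rho(\tau)$, of total mass $M$, is an
integral over matrices with first column $(\tau,0,\dots,0)$. The Jacobian
is $|\det(\tau-W')|^\beta$, where $W'$ is the remaining block. The
prefactor is the volume $\pi^{\theta n}\Gamma(\theta)/\Gamma(\theta M)$ of
projective space.

Condition on the first row $z^\dagger$ of $Z$. The off-diagonal entries of
the first column are then independent Gaussians of variance
$y=|\Sigma z|^2$. Given that they vanish, $W'$ is an $n\times n$ matrix of
the same type, with $\Sigma$ replaced by $\Pi\Sigma\Pi$. Here $\Pi$
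projects orthogonally to $\Sigma z$. Thus
\begin{equation}
\rho(\tau)=\frac{\Gamma(\theta)\,\theta^{\theta n}}{\Gamma(\theta M)}\;
\E\Big[\delta(z^\dagger\Sigma z-\tau)\,y^{-\theta n}\,
|\det(\tau-W')|^\beta\Big].
\label{weyl}
\end{equation}
By Jensen's inequality, the determinant can be replaced, for a lower
bound, by its conditional mean $p(\tau)$. The rank-one update formula gives
$p(\tau)=\prod_i(1-s_i\partial_\tau)\,\tau^n$, where $s_i\le\sigma_i$ are
the eigenvalues of $\Pi\Sigma\Pi$. We claim that
\begin{equation}
\ln p(\tau)\ge F(\gamma_-),\qquad
F(\gamma)=\gamma\tau-n+n\ln\frac n\gamma+\sum_i\ln(1-\gamma\sigma_i).
\label{poly}
\end{equation}

We use the polynomial barrier argument of \cite{BSS,MSS}. For any monic
real-rooted polynomial $p$ of degree $n$, the function $g=p'/p$ is
positive, decreasing and convex to the right of the roots. There
$\gamma u-\ln p(u)$ has a minimum $U_\gamma(p)$, attained at the point
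$u_\gamma(p)$ where $g=\gamma$. If $s\ge0$ and $s\gamma<1$, then
$\tilde p=p-sp'$ is real-rooted and positive on $[u_\gamma(p),\infty)$,
and
\[
U_\gamma(\tilde p)\le U_\gamma(p)-\ln(1-s\gamma),\qquad
u_\gamma(\tilde p)\le u_\gamma(p)+\frac s{1-s\gamma}.
\]
The first inequality follows by evaluating at $u_\gamma(p)$. For the
second, note that $\tilde p'/\tilde p=g-sg'/(1-sg)$. At the shifted point,
convexity gives $-sg'/(1-s\gamma)\le\gamma-g$, so
$\tilde p'/\tilde p\le\gamma$ there.

Start from $u^n$, for which $u_\gamma=n/\gamma$ and
$U_\gamma=n-n\ln(n/\gamma)$, and apply each factor in turn. The second
inequality gives $u_{\gamma_-}(p)\le\tau$, so $\tau=u_\gamma(p)$ for some
$\gamma\le\gamma_-$. The first gives
$\ln p(\tau)=\gamma\tau-U_\gamma(p)\ge F(\gamma)$. Since
$F'=\tau-n/\gamma-f(\gamma)\le0$ on $(0,\gamma_-]$, Eq.~(\ref{poly})
follows.

Now change the covariance of $z$ to
$[(1-\gamma_+\Sigma)(1-\gamma_-\Sigma)]^{-1}$. This inserts in
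(\ref{weyl}) the factor
\[
\prod_i\big[(1-\gamma_+\sigma_i)(1-\gamma_-\sigma_i)\big]^{-\theta}\;
e^{-\theta(\gamma_++\gamma_-)\tau+\theta\gamma_+\gamma_-y}.
\]
For all $y>0$ we have
$y^{-n}e^{\gamma_+\gamma_-y}\ge(e\gamma_+\gamma_-/n)^n$. Combining this
with (\ref{sinh}), (\ref{poly}) and Stirling's formula gives
\[
\rho(\tau)\ge\frac{\Gamma(\theta)(\theta n/e)^{\theta n}}{\Gamma(\theta M)}
\,e^{-\beta I_n(\tau)}\,\psi
\ge c\,M^{-1/2}e^{-\beta I_n(\tau)}\,\psi ,
\]
where $\psi$ is the density of $z^\dagger\Sigma z$ at $\tau$ under the new
law.

Under that law, $z^\dagger\Sigma z$ is a sum of independent squared moduli
of standard Gaussians. Their weights are
$(A_i^+-A_i^-)/(\gamma_+-\gamma_-)$, where
$A_i^\pm=\gamma_\pm\sigma_i/(1-\gamma_\pm\sigma_i)$. The equations for
$\gamma_\pm$ show that the weights add up to $\tau$ and that
$\sum_iA_i^+A_i^-=n$. Since $A_i^+=e^{\ell+\ell_i}A_i^-$, we get
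$\sum_i(A_i^+)^2\le Cn(1+I_n)^2$. The sum thus has mean $\tau$ and
standard deviation $s\le C\sqrt M(1+I_n)/I_n'$.

Its kurtosis is at most $15$. By the Paley-Zygmund and Chebyshev
inequalities, each of the intervals $[\tau-Cs,\tau]$ and $[\tau,\tau+Cs]$
has probability at least $c$. A sum of independent gamma variables is
self-decomposable, and every self-decomposable law is unimodal \cite{Yam}.
Therefore $\psi\ge c/s$, and
\[
\rho(\tau)\ge\frac{c\,I_n'(\tau)\,e^{-\beta I_n(\tau)}}{M\,[1+I_n(\tau)]}.
\]
Since $\Prob_G(\lmax\ge t)\ge M^{-1}\int_t^\infty\rho$, this probability
is at least $cM^{-2}e^{-\beta I_n(t)}/[1+I_n(t)]$. Finally, if $I_n(t)>0$,
restricting the integral (\ref{rate}) to $[\gamma_-,\gamma_+]$ gives
$I_n\le I+\ell/2\le I+\frac12\ln[C(1+I_n)]$. Hence $1+I_n\le C(1+I)$ and
$e^{-\beta I_n}\ge ce^{-\beta I}/(1+I)$. Both bounds are trivial if
$I_n(t)=0$. This proves (\ref{lower}).

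\medskip
The rate is elementary when $\Sigma=1$. With $t_\pm=(\sqrt M\pm\sqrt N)^2$,
it vanishes for $t\le t_+$, and for $t>t_+$
\begin{equation}
I(t)=\int_{t_+}^t\frac{\sqrt{(s-t_-)(s-t_+)}}{2s}\,ds
=N\,\Phi_+\Big(\frac{t-t_+}N\Big),
\label{iso}
\end{equation}
where $\Phi_+$ is the function of \cite{MV}. In terms of the TW variable
$\chi$, defined by $t=t_++t_+^{2/3}(MN)^{-1/6}\chi$, we have
$I=(2/3+o(1))\chi^{3/2}$ for $\chi\ll\min(M,N)^{2/3}$. All data obeying
(\ref{sg}) with $\Sigma=1$ therefore satisfy
\[
\Prob(\lmax\ge t)\le e^{-(2\beta/3-o(1))\chi^{3/2}},\qquad
(\ln M)^{2/3}\ll\chi\ll\min(M,N)^{2/3}.
\]
This is the right tail of the TW law with its exact constant, although
such data need not have a TW limit.

For general $\Sigma$, scale so that $\sigma_1=1$. Then
$f(\gamma)\le\Tr\Sigma/(1-\gamma)$, so $I$ is at least the expression
(\ref{iso}) with $N$ replaced by $\Tr\Sigma$. The derivative of that
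expression with respect to $\sqrt t$ is at least $\sqrt t-\sqrt{t_+}$.
Hence, for $s\ge0$,
\[
\Prob\Big(\sqrt{\lmax}\ge\sqrt{M\sigma_1}+\sqrt{\Tr\Sigma}
+s\sqrt{\sigma_1}\Big)
\le e^{-(1-\varepsilon)\beta s^2/2+C\varepsilon^{-2}\ln M
+C\varepsilon^{-6}} .
\]
The two leading terms have coefficient one, as in the classical Gaussian
inequality \cite{DS}.

\medskip
Because (\ref{upper}) is uniform in the dimension, it also covers
Wigner-type matrices. Let $H$ be an $N\times N$ real symmetric or complex
Hermitian matrix, with $N\ge2$. Suppose that the entries $H_{ik}$,
$i\le k$, are ${\cal F}_k$-measurable and that, for all $y$ and all real
$s$,
\begin{equation}
\E\Big[\exp\Big(\beta\,{\rm Re}\sum_{i<k}\bar y_iH_{ik}+sH_{kk}\Big)
\Big|\,{\cal F}_{k-1}\Big]\le e^{\beta|y|^2/2+s^2/\beta}.
\label{sgw}
\end{equation}
The Gaussian orthogonal and unitary ensembles with edge $2\sqrt N$ give
equality. We claim that, for $t\ge2\sqrt N$,
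\begin{equation}
\Prob\big(\lmax(H)\ge t\big)\le
\exp\Big[-(1-\varepsilon)\frac\beta2\int_{2\sqrt N}^t\sqrt{s^2-4N}\,ds
+C\varepsilon^{-2}\ln N+C\varepsilon^{-6}\Big].
\label{wig}
\end{equation}
The integral term is the Gaussian rate of \cite{BDG,MV}.

The proof runs the Bartlett decomposition backwards. Take an independent,
uniformly distributed orthonormal frame $u_1,\dots,u_N$ in a large
dimension $d$. Put $R=\sqrt{d-N}$ and
\[
x_k=\sum_{i<k}H_{ik}u_i+\Big(R+\frac{H_{kk}}2\Big)u_k .
\]
Reveal $u_k$ at step $k$. Given the past, it is uniform on the unit sphere
of a subspace of dimension $m=d-k+1\ge R^2+1$. Split
$y=y_\parallel+y_\perp$, with $y_\perp$ in this subspace. Conditioning
first on $u_k$ and using (\ref{sgw}), we bound the left side of
(\ref{sg}) by
\[
e^{\beta|y_\parallel|^2/2}\;\E\,e^{\beta R_1{\rm Re}\,y_\perp^\dagger u_k},
\qquad R_1=R+g/\sqrt{2\beta},
\]
where $g$ is an independent real standard Gaussian.

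A standard Gaussian vector in the subspace has the form $R_0u_k$, where
$\beta R_0^2$ is chi-squared with $\beta m$ degrees of freedom. The
coefficient of $s^l$ in $\ln\E e^{s\beta R_1^2}$ is $\beta R^2+1/(2l)$. In
$\ln\E e^{s\beta R_0^2}$ it is $\beta m2^{l-1}/l$, which is larger. Every
even moment of $R_1$ is thus at most that of $R_0$, and odd moments drop
out by the symmetry of $u_k$. So the $x_k$ satisfy (\ref{sg}) with
$\Sigma=1$.

Their Gram matrix is $(R+T)^\dagger(R+T)\ge R^2+RH$, where $T$ is upper
triangular with $T+T^\dagger=H$. Apply (\ref{upper}) to these $N$ samples
at the level $R^2+Rt$. As $d\to\infty$, the rate (\ref{iso}) tends to
$\frac12\int_{2\sqrt N}^t\sqrt{s^2-4N}\,ds$, which proves (\ref{wig}).

The sequential form of (\ref{sg}) is essential. With $\Sigma=1$ and
$\beta=1$, it implies that the data matrix $X$ is jointly sub-Gaussian:
$\E e^{\Tr B^TX}\le e^{\Tr B^TB/2}$ for all $B$. This weaker property is
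not enough. Take $M=N$ and $X=\sqrt{9N/2}\;uv^T$, where $u$ and $v$ are
independent uniform unit vectors. Then $\lmax=9N/2$ surely, well beyond
the edge $4N$.

Yet this $X$ is jointly sub-Gaussian for large $N$. After averaging over
$v$, the Laplace transform is a convex function of $|B^Tu|^2$. By Jensen's
inequality the worst $B$ of a given Frobenius norm has rank one. Comparing
Taylor coefficients, and using
$\E u_1^{2m}=\prod_{i<m}(2i+1)/(N+2i)$, it suffices to show that
\[
\prod_{i=0}^{m-1}\frac{9N(2i+1)}{2(N+2i)^2}\le1\qquad\hbox{for all }m.
\]
The factors exceed one on a single interval of indices, which ends at
$i=N+O(1)$. The largest partial product is therefore either the empty one
or has logarithm
\[
\frac N2\int_0^2\ln\frac{9s}{2(1+s)^2}\,ds+o(N)=(1-\ln3)N+o(N)<0 .
\]
The proof of (\ref{upper}) must therefore use more than the Laplace
transform of the whole matrix.

In conclusion, the right tail rate computed for Wishart matrices is the
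exact worst-case rate over all sequentially sub-Gaussian data, for every
dimension and covariance proxy. Gaussian significance levels for PCA thus
remain valid, on the exponential scale, under very general dependence. Two
limitations remain. The power of $M$ in (\ref{upper}) leaves the window
$\chi\lesssim(\ln M)^{2/3}$ unresolved. Also, Eq.~(\ref{exact}) describes
the worst law in the class, and an individual law may have a much lighter
tail.

\end{document}
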